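\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Scalar Curvature and Injectivity Radius:\\
a Short Proof with a Single Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gromov's injectivity radius theorem, with the same
constants and in all three of its cases. Two tools of the original argument
are removed.

$\bullet_{index}$ The relative index theorem for families gives way to the
degree of one explicit map to a sphere, and to one Dirac operator.

$\bullet_{sing}$ Generic regularity in dimension eight gives way to an
explicit conformal factor.

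The spin and dimension hypotheses are those of the original.
\end{abstract}

\tableofcontents

\section{Definitions, an Example and the Main Inequality}

{\it Notation.} Manifolds may have boundaries, and {\it complete} means that
closed bounded sets are compact. A tilde denotes the universal covering.
The radius $inj.rad_p(\tilde P)\leq\dist(p,\partial P)$ is the largest $r$ for
which the exponential map at a lift of $p$ is defined on the open $r$-ball and
embeds it into $\tilde P$.

The function $\|\wedge^2df\|$ is the pointwise area dilation of a map $f$.
The unit sphere is written as $S^L=\R^L\cup\{\infty\}$, with the metric
$4|dv|^2/(1+|v|^2)^2$. Homology with infinite supports is denoted
$H_m(X,\partial_\infty X)$. Over $\Q$ it is the dual of $H^m_c(X;\Q)$.

\medskip
By a theorem of Green [G1963], a closed $n$-manifold with $Sc(X)\geq n(n-1)$ has
$inj.rad(\tilde X)\leq\pi$. Gromov [Gr2022] obtained inequalities of this kind
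with $m(m-1)$ in place of $n(n-1)$, for manifolds which are large in $k=n-m$
directions. They hold in the following three cases.

\smallskip
$\bullet_1$ \ $\tilde X$ is spin and $m=n$.

$\bullet_2$ \ $\tilde X$ is spin and $n\leq8$.

$\bullet_3$ \ $n\leq 8$ and $m\leq3$.

\head{1.A. Example.} {\sl Let $X$ be diffeomorphic to the product of a closed
oriented $m$-manifold with the torus $\mathbb T^k$. Let
$sect.curv(X)\leq\kappa$ and $Sc(X)>m(m-1)\kappa$, where $\kappa>0$. Then, in
each of the three cases, $inj.rad(\tilde X)<\pi/\sqrt\kappa$.}

\medskip
The general result, theorem 4.C of [Gr2022], concerns a proper map $f:X\to P$
with $\|\wedge^2df\|\leq\lambda$ and a class $h\in H_m(X,\partial_\infty X)$
whose image in $P$ is rationally non-zero. The conclusion is
$$
Sc_N^\rtimes(X)\ \leq\ \frac{n+N-1}{n+N}\cdot
\frac{4(n-m)\pi^2}{\tilde\square^\perp(h)^2}
+\lambda\,\frac{m(m-1)}{(\tilde R^\bullet)^2}.
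\leqno[\star]
$$
The stabilized curvature $Sc_N^\rtimes$ and the multispread
$\tilde\square^\perp$ are defined in section 2. The radius $\tilde R^\bullet$
of the spheres onto which the injectivity balls of $\tilde P$ can be collapsed
without increase of area is defined in section 4, where the theorem is stated
in full as 4.B.

\medskip
{\it On the formulation.} (a) In the formula displayed in [Gr2022, 4.C] the
first two terms of $[\star]$ are interchanged. This is a misprint: that formula
fails for $S^m\times[0,d]\to S^m$ with $N=0$ and small $d$, while the
inequalities 2.B and 3.G of [Gr2022] combine to give $[\star]$. The factor
$\lambda$ is forced by scaling. It equals $1$ for maps which decrease area with
respect to $g$, and $Sc_N^\rtimes(X)$ for those which do so with respect to
$Sc_N^\rtimes(X)\cdot g$.

(b) The collapsing maps in the definition of $\tilde R^\bullet$ are taken to
depend continuously on the centre of the ball. In [Gr2022] they are introduced
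point by point and then used as the fibres of one continuous map. Neither that
proof nor this one applies to a discontinuous choice.

\medskip
{\sc Plan of the Paper.} In section 2 we represent $h$, over a given compact
set, by an $m$-manifold with large weighted scalar curvature. In section 3 we
prove a Llarull inequality for a single map to an even dimensional sphere. In
section 4 we write this map down and derive $[\star]$.

Besides textbook material we use three classical results, each stated where it
is needed: interior regularity of minimizing boundaries, Atiyah's $L^2$-index
theorem, and Serre's theorem on representing rational homology classes by
manifolds. No statement of [Gr2022] is used.

\subsection{Relation to Earlier Work}

\textbf{(a)} The division into a descent and a Dirac argument is Gromov's. His
descent uses torus-invariant $\mu$-bubbles and, for $n=8$, N.~Smale's generic
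regularity, which has to be carried over to such bubbles. His second step uses
sphere bundles and their Thom classes, the relative index theorem for families,
almost flat bundles over the tori, and a suspension for odd dimensions. The
proof below does without these.

\textbf{(b)} The smooth step 2.B is the standard one. It comes from Schoen and
Yau [SY1979], [SY2017] and from Gromov's $\mu$-bubbles [Gr2021]; for the
weighted form see [CL2020] and [BZ2026]. He, Shi and Yu [HSY2026] avoided
Smale's theorem by conformally blowing up isolated singularities. Conformal
factors restricted from the ambient space appear in Brendle--Wang [BW2026], and
the cylindrical rate of blow-up in Bi--Zhu [BZ2026]. Bi [Bi2026], following
[OAI2026], absorbs singular sets into the faces of the cube. Our 2.C is an
elementary instance of these ideas. It needs no Green's function, Hardy
inequality or packing estimate.

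\textbf{(c)} Lemma 3.A combines Llarull's estimate [Ll1998], in the trace form
of [Li2010], with a potential as in Zhang [Zh2020] and in Cecchini's long neck
principle [Ce2020]. A close weighted statement for spin manifolds is in
[WWX2026]. Trivializing the sphere bundle goes back to [GL1983, \S13] and is
also indicated in [Gr2022]; formula (5) below does it by a translation.
Stretching the parameter directions is the usual adiabatic limit, compare
[Ll1998] and [SWZ2021].

\section{Weighted Curvatures, Multispreads and Descent}

Let $(X,g)$ be a complete Riemannian $n$-manifold.

{\it Stabilized and weighted curvatures.} Consider metrics
$g^\rtimes=g+\sum_{i=1}^N\varphi_i^2dt_i^2$ on $X\times\mathbb T^N$, where the
$\varphi_i$ are smooth and positive in the interior of $X$. The number
$Sc_N^\rtimes(X)$ is the supremum of $\inf Sc(g^\rtimes)$ over these metrics.
For a smooth function $\Phi$, called a {\it weight}, put
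$$S(g,\Phi)=Sc(g)-2\Delta\Phi-|d\Phi|^2,\qquad
S_N(g,\Phi)=S(g,\Phi)-\tfrac1N|d\Phi|^2 .$$
If $N=0$, then $\Phi=0$ and all terms with $1/N$ are omitted. For
$\Phi=\sum\log\varphi_i$, the warped product formula and the Cauchy--Schwarz
inequality give
$$Sc(g^\rtimes)=S(g,\Phi)-\sum|d\log\varphi_i|^2\leq S_N(g,\Phi).$$
The torus plays no further role.

{\it Multispread.} Let $h\in H_m(X,\partial_\infty X)$ and $k=n-m$. Consider an
oriented Riemannian $n$-manifold $V$, a proper local isometry $\iota:V\to X$
and a continuous map $\psi:V\to[-1,1]^k$ which takes boundary to boundary.
Require that $\iota$ send the homological $\psi$-pullback of a point to $h$.
Let $d_i$ be the distance in $V$ between $\psi_i^{-1}(-1)$ and
$\psi_i^{-1}(1)$. Then $\tilde\square^\perp(h)$ is the supremum of
$(\frac1k\sum d_i^{-2})^{-1/2}$ over all such data. We abbreviate
$$c=\frac{n+N-1}{n+N},\qquad E(h)=c\,\frac{4k\pi^2}{\tilde\square^\perp(h)^2}.$$
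If $k=0$, then $E(h)=0$, and $V$ consists of the components of $X$ which carry
$h$, taken with their orientations and multiplicities.

\head{2.A. Descent Proposition.} {\sl Let $k=0$ or $n\leq8$. Let $A\subset X$ be
compact, and let
$$Sc(g^\rtimes)\geq\sigma+E(h)+\eps$$
for a continuous function $\sigma\geq0$ on $X$ and a number $\eps>0$. Then there
are an open set $O\supset A$, an oriented Riemannian $m$-manifold $Y$ without
boundary, a weight $\Phi$ on $Y$, and an immersion $\iota:Y\to O$ with trivial
normal bundle and with $|d\iota|\leq1$, such that:

{\rm(i)} $S(g_Y,\Phi)\geq\sigma\circ\iota$;

{\rm(ii)} $\int_Y\iota^*\omega=\langle\omega,h\rangle$ for all closed $m$-forms
$\omega$ supported in $A$;

{\rm(iii)} either $\iota$ is proper, or $m=7$ and $Y$ has cusps.}

\smallskip
Here ``$Y$ {\it has cusps}'' means that there is a finite set $\Xi\subset X$
with the following property. For each $\delta>0$ there is a smooth function
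$y\geq0$ on $Y$ such that $(\iota,y):Y\to O\times[0,\infty)$ is proper, and such
that $|dy|$, $|d\iota|$ and $\dist(\iota,\Xi)$ are at most $\delta$ on
$\supp y$.

\medskip
{\it Proof.} Since $Sc(g^\rtimes)>0$, we have $n+N\geq2$, so $c>0$.

A {\it $j$-slab} is a weighted oriented Riemannian $(m+j)$-manifold $M$ without
boundary, together with a smooth proper map
$$(\iota,x):M\to O\times\prod_{i\leq j}(-a_i,a_i).$$
We require that $O\supset A$ be open and precompact, that $\iota$ be an
immersion with trivial normal bundle, that $|d\iota|\leq 1$ and $|dx_i|\leq1$,
and that
$$\int_M\iota^*\omega\wedge x^*\tau=\langle\omega,h\rangle,\leqno(1)$$
$$S_{N+k-j}(g_M,\Phi)\geq\sigma\circ\iota+c\sum_{i\leq j}\frac{\pi^2}{a_i^2}
+\eps'\quad\mbox{for some }\eps'>0.\leqno(2)$$
In (1), $\omega$ is as in (ii), and $\tau$ is a compactly supported $j$-form on
the box with integral $1$. By Stokes' formula the choice of $\tau$ is
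immaterial. The preimage of a slightly smaller $O$ and a slightly smaller box is
again a slab; we call this {\it trimming}. A $0$-slab is a manifold $Y$ as
required.

To get a $k$-slab, choose $V$ and numbers $a_i<d_i/2$ with
$c\sum\pi^2/a_i^2<E(h)+\eps$. Smoothing truncated distance functions, we obtain
functions $x_i$ on $V$ with $|dx_i|\leq1$ and with $\pm x_i>a_i$ on
$\psi_i^{-1}(\pm1)$. Let $M=\iota^{-1}(O)\cap\{|x_i|<a_i\mbox{ for all }i\}$,
with the weight pulled back from $X$. The linear homotopy from $\psi$ to $x$
has no zeros on $\partial V$, which gives (1). It remains to pass from $j$ to
$j-1$.

\head{2.B. The Bubble.} Write $a=a_j$. After trimming and adding a small constant
to $x_j$, we may assume that $M$ is precompact in a larger slab $M_0$, on which
$0$ and $\pm a$ are regular values of $x_j$. The function
$$\mu=-\frac{c\pi}{a}\tan\frac{\pi x_j}{2a}\quad\mbox{satisfies}\quad
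\frac{\mu^2}{c}-2|d\mu|\geq-\frac{c\pi^2}{a^2}\quad\mbox{on }M.$$
Let $\Omega_0=\{x_j<0\}\subset M_0$. Among the sets $\Omega$ which agree with
$\Omega_0$ outside $M$, minimize
$$\int_{\partial^*\Omega\cap\overline M}e^\Phi
+\int_{\Omega\triangle\Omega_0}|\mu|e^\Phi .$$
Both terms are non-negative and lower semicontinuous, so a minimizer exists by
compactness in $BV$. Let $\Sigma=\partial\Omega\cap M$.

{\it The bubble avoids the two faces.} Let $\xi=\nabla x_j/|\nabla x_j|$, and
take a generic $b<a$ so close to $a$ that
$|\mu|e^\Phi>|\operatorname{div}(e^\Phi\xi)|$ on $M\cap\{|x_j|\geq b\}$. Replace
$\Omega$ by $\Omega'=(\Omega\cap\{x_j<b\})\cup\{x_j<-b\}$. By the divergence
theorem, the first term grows by at most
$\int_{\Omega\triangle\Omega'}|\operatorname{div}(e^\Phi\xi)|$. The second term
drops by $\int_{\Omega\triangle\Omega'}|\mu|e^\Phi$. Hence $\Omega'=\Omega$ up
to a null set, and $|x_j|\leq b$ on $\Sigma$.

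It follows that $(\iota,x_1,\dots,x_{j-1})$ is proper on $\Sigma$. Identity (1)
passes to $\Sigma$, suitably oriented: take $\tau=\tau'\wedge d\chi(x_j)$, where
$\chi$ rises from $0$ to $1$ inside $(-a,-b)$, and apply Stokes' formula on
$\Omega\cap M$.

{\it Regularity.} Inside $M$, the set $\Omega$ locally minimizes
$\int_{\partial^*\Omega}e^\Phi-\int_\Omega\mu e^\Phi$. We use the classical
theorem that {\sl the boundary of such a minimizer is smooth if $\dim M\leq7$,
and smooth away from a closed discrete set if $\dim M=8$.} (See [Fe1970],
[Mo2003] and [Ma2012, Part III]. The weight is absorbed by a conformal change of
metric, and the case $\dim M=1$ is trivial.)

{\it Curvature of the smooth part.} Let $N'=N+k-j$. Let $\nu$, $II$ and $H$ be
the outer normal, the second fundamental form and the mean curvature of
$\Sigma$. The first and second variations say that $H+\partial_\nu\Phi=\mu$ and
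that
$$\int_\Sigma(|dv|^2-qv^2)e^\Phi\geq0,\qquad
q=|II|^2+Ricci(\nu,\nu)-\nabla^2\Phi(\nu,\nu)+\partial_\nu\mu,$$
for all $v$ compactly supported in the smooth part. Hence the corresponding
operator has a positive supersolution $e^w$: take the first eigenfunction on a
compact component, and a limit of normalized first Dirichlet eigenfunctions on a
non-compact one, compare [FS1980]. Thus, with all differentials taken along
$\Sigma$,
$$-\Delta_\Sigma w\geq|dw|^2+\langle d\Phi,dw\rangle+q,\qquad
\frac{|d\Phi+dw|^2}{N'+1}\leq\frac{|d\Phi|^2}{N'}+|dw|^2 .$$
These two inequalities give the first line of
\begin{align*}
S_{N'+1}(g_\Sigma,\Phi+w)&\geq S_{N'}(g_\Sigma,\Phi)+2q\\
&=S_{N'}(g_M,\Phi)+\mu^2+|II|^2+\tfrac1{N'}(\partial_\nu\Phi)^2
+2\partial_\nu\mu\\
&\geq S_{N'}(g_M,\Phi)+\mu^2/c-2|d\mu| .
\end{align*}
The second line follows from the Gauss equation and from
$\Delta_M\Phi=\Delta_\Sigma\Phi+H\partial_\nu\Phi+\nabla^2\Phi(\nu,\nu)$. The
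third is the Cauchy--Schwarz inequality, since $\dim\Sigma+N'=n+N-1$. (If
$\dim\Sigma=0$, read $II=0$, $w=0$ and $q\leq0$.)

So $\Sigma$, with the weight $\Phi+w$, satisfies (2). If it is smooth, it is a
$(j-1)$-slab.

\head{2.C. Singular Points.} These can occur only for $n=8$, and only at the
first step $j=k$. After trimming there are finitely many of them. From now on
$\Sigma$ denotes the smooth part, $\Phi$ its new weight, and $N''=N+1$. Let
$\sigma'\geq0$ be the right hand side of (2) for $\Sigma$, a bounded function.

Let $r$ be the distance in $M$ to the singular set. Since $H$ is bounded near
this set, $\Delta_\Sigma r^2=14+O(r)$. Since $|dr|\leq1$, for small $r_0$ we get
$$\Delta_\Sigma r^{-5/2}\leq\big(-\tfrac{35}2+\tfrac{45}4+O(r)\big)r^{-9/2}
\leq-6r^{-9/2}\quad\mbox{for }r\leq r_0 .$$
Let $G\geq0$ be smooth, equal to $r^{-5/2}$ for $r\leq r_0$ and to zero for
$r\geq2r_0$. For small $\eta>0$ put
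$$u=1+\eta G,\qquad\hat g=u^{4/5}g_\Sigma,\qquad
\hat\Phi=\Phi-\frac{2N''}{N''+1}\log u .$$
With these exponents, the terms $\langle d\Phi,du\rangle$ and $|du|^2$ cancel in
the conformal change formulas of dimension $7$, and
$$u^{4/5}S_{N''}(\hat g,\hat\Phi)=S_{N''}(g_\Sigma,\Phi)
-\frac{4(N''+6)}{5(N''+1)}\cdot\frac{\Delta_\Sigma u}{u}.\leqno(3)$$
Take $r_0$ and $\eta$ so small that
$\sigma'r^2u^{4/5}=\sigma'(r^{5/2}+\eta)^{4/5}\leq4$ for $r\leq r_0$. In this
region the right hand side of (3) is at least
$$\sigma'+4r^{-2}(1-u^{-1})\geq\sigma'+\sigma'u^{4/5}(1-u^{-1})
\geq\sigma'u^{4/5},$$
so no curvature is lost. For $r\geq r_0$ the loss tends to zero uniformly with
$\eta$. Fix $\eta$ so that $(\hat g,\hat\Phi)$ satisfies (2).

In the metric $\hat g$ we have $|d\log r|\leq\eta^{-2/5}$ for $r\leq r_0$,
while $|d\iota|$ and $|dx_i|$ are at most $u^{-2/5}$, which tends to $0$ with
$r$. Given a small $\delta>0$, let $y\geq0$ be a slowly growing function of
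$-\log r$ which vanishes unless $r$ is very small and tends to $\infty$ as
$r\to0$. Then $r$, $|dy|$, $|d\iota|$ and $|dx_i|$ are at most $\delta$ on
$\supp y$.

If $k=1$, this says that $Y=(\Sigma,\hat g,\hat\Phi)$ has cusps, and we are
done.

If $k\geq2$, take $\delta\leq\frac12$, replace $x_1$ by $x_1+y$, and discard the
set $\{x_1+y\geq a_1\}$. This removes a neighbourhood of the singular points and
restores properness. Identity (1) is unaffected, as one sees by choosing $\tau$
supported where $x_1<\inf_{\supp y}x_1$. We obtain a $(k-1)$-slab of dimension
$7$, and all further steps are smooth. This proves 2.A.

\section{Maps to Spheres}

For a map $F$ from a Riemannian manifold to $S^L$, let
$$\mathsf a(F)=\min\sum_{i\neq j}|dF(e_i)\wedge dF(e_j)|,$$
where the minimum is taken over the orthonormal frames at the given point.

\head{3.A. Long Neck Lemma.} {\sl Let $(Q,g)$ be an oriented Riemannian manifold
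without boundary, of even dimension $L$, whose components have spin universal
coverings. Let $F:Q\to S^L$ be a smooth map of non-zero degree, equal to
$\infty$ outside a compact set $C$. Suppose that the open $\ell$-neighbourhood
$C_\ell$ of $C$ is precompact. Then every weight $\Phi$ satisfies}
$$\inf_Q\big(S(g,\Phi)-\mathsf a(F)\big)\leq\pi^2/\ell^2 .$$

{\it Proof.} Suppose that the infimum exceeds $4a^2$, where $a>\pi/2\ell$. Let
$M$ be the double of a compact smooth domain $W$ whose interior contains
$\overline{C_\ell}$. Extend $g$ and $\Phi$ from $W$ to $M$ arbitrarily, and
extend $F$ by $\infty$. Keep one component of $M$ on which $\deg F\neq0$. The
bundle $TM\oplus\R$ is induced from $TW\oplus\R$ by the folding map, so
$\tilde M$ is spin.

Choose a smooth $\chi:M\to[0,1]$ which vanishes near $C$, equals $1$ outside
$C_\ell$, and has $|d\chi|\leq2a/\pi$. For $b<\pi/2$, the function
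$\phi=a\tan(b\chi)$ satisfies $\phi^2-|d\phi|\geq-a^2$. Outside $C_\ell$ it is
a constant, which is as large as we wish for $b$ close to $\pi/2$. For such a
$b$,
$$S(g,\Phi)-\mathsf a(F)+4(\phi^2-|d\phi|)\geq\eps>0\quad\mbox{on all of }M.$$

Let $\mathcal E=\mathcal E^+\oplus\mathcal E^-$ be the $F$-pullback of the
spinor bundle of $S^L$. Let $D$ be the Dirac operator of $\tilde M$ twisted with
$\mathcal E$, with the total grading. The spinor curvature of the unit sphere on
a pair of vectors $v,w$ is Clifford multiplication by $\pm\frac14(vw-wv)$, which
has norm $\frac12|v\wedge w|$. Therefore the last term in the Lichnerowicz
formula [LM1989, II.8.17],
$$D^2=\nabla^*\nabla+\tfrac14Sc
+\tfrac12\sum_{i\neq j}e_ie_j\otimes R^{\mathcal E}_{e_i,e_j},$$
has norm at most $\mathsf a(F)/4$.

Outside $C$ the bundle $\mathcal E$ is trivial. There, let $J$ be the tensor
product of the spinor grading with a constant self-adjoint involution which
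exchanges $\mathcal E^+$ and $\mathcal E^-$. It is odd and parallel, and it
anticommutes with Clifford multiplication. So $\phi J$ is defined everywhere,
and $(D+\phi J)^2\geq D^2+\phi^2-|d\phi|$. Compactly supported Lipschitz
functions $v$ satisfy
$$\int4|dv|^2+\big(Sc-S(g,\Phi)\big)v^2=\int|2dv-v\,d\Phi|^2\geq0 .$$
Take $v=|s|$ for a compactly supported section $s$ and use Kato's inequality:
$$4\|(D+\phi J)s\|^2\geq\int_{\tilde M}
\big(S(g,\Phi)-\mathsf a(F)+4\phi^2-4|d\phi|\big)|s|^2\geq\eps\|s\|^2 .$$
Since $\tilde M$ is complete, $D+\phi J$ has no $L^2$-kernel.

Atiyah's theorem [At1976] says that {\sl the $L^2$-index of an invariant
elliptic operator on a Galois covering of a closed manifold is the integral of
its index form over that manifold.} Here the deck group acts on spinors through
a central extension by $\mathbb Z_2$, for which the theorem and its proof are
the same, see [Gr1996, \S$9\frac18$]. The integral equals
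$$\int_M\hat A(M)\,(ch\,\mathcal E^+-ch\,\mathcal E^-)
=\pm\chi(S^L)\deg F=\pm2\deg F\neq0,$$
so the $L^2$-kernel is non-zero. This contradiction proves the lemma.

\section{Injectivity Balls and the Main Theorem}

Let $X$ and $P$ be complete Riemannian manifolds, and let $f:X\to P$ be a smooth
proper map whose image misses $\partial P$. The set
$$U=\{p\in P:\ \dist(p,f(X))\leq\dist(p,\partial P)\}$$
is closed and disjoint from $\partial P$. Let $\tilde P_p$ be the universal
covering, realized as the space of homotopy classes $\gamma$ of paths issuing
from $p$.

{\it Definition of $\tilde R^\bullet$.} Let $0<r(p)\leq inj.rad_p(\tilde P)$ be
a finite continuous function on $U$. Let $\theta(p,s)$ be a function on
$U\times[0,1]$, continuous together with $\partial_s\theta$, such that
$\theta(p,0)=0$ and $\theta(p,1)=\pi$. Define radial maps to unit spheres,
$B_p:\tilde P_p\to T_pP\cup\{\infty\}$, by
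$$B_p\big(\exp_p(s\,r(p)e)\big)=\tan\frac{\theta(p,s)}2\cdot e,
\qquad|e|=1,\ 0\leq s<1,\leqno(4)$$
and by $B_p=\infty$ outside the open $r(p)$-ball. Then $\tilde R^\bullet$ is the
supremum of the numbers $R$ for which $r$ and $\theta$ can be chosen with
$\|\wedge^2dB_p\|\leq R^{-2}$ on these balls, for all $p\in U$. (In [Gr2022],
$r$ is the injectivity radius itself. Allowing smaller radii can only increase
$\tilde R^\bullet$.)

\head{4.A. Single Sphere Lemma.} {\sl Let $h\in H_m(X,\partial_\infty X)$ satisfy
$f_*h\otimes\Q\neq0$. Let $\|\wedge^2df\|\leq\lambda$ for a positive continuous
function $\lambda$, and let $0<R<\tilde R^\bullet$. Then there are an even
number $L$, a compact spin manifold $Z$ of dimension $L-m$, a covering
$Q\to Z\times X$ and a smooth map $F:Q\to S^L$, such that:

{\rm(a)} $F=\infty$ outside a compact set $C$ which has no points over
$\partial Z$;

{\rm(b)} the differential of $F$ along $X$ satisfies
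$\|\wedge^2d_XF\|\leq\lambda/R^2$;

{\rm(c)} if $\beta$ is an $L$-form on $S^L$ with integral $1$, and
$\omega_\beta$ is the closed $m$-form obtained by integrating $F^*\beta$ over
the fibres of $Q\to X$, then $\langle\omega_\beta,h\rangle\neq0$.}

\medskip
{\it Proof.} Choose maps (4) for some $R'>R$. Choose a smooth radial map
$\Pi:S^L\to S^L$, with Lipschitz constant less than $R'/R$, which is the
identity near $0$, has $\Pi^{-1}(0)=\{0\}$, and equals $\infty$ on
$\{|v|\geq\Lambda\}$ for some large $\Lambda$.

Embed the vector bundle $TP$ isometrically into $P\times\R^L$, with $L$ large
and even, and let
$$\mathcal N=\{(p,\nu):\ \nu\perp T_pP,\ |\nu|\leq2\Lambda\}.$$
This is a parallelizable $L$-manifold, properly homotopy equivalent to its zero
section $P$. By Poincar\'e--Lefschetz duality, some class in
$H_{L-m}(\mathcal N,\partial\mathcal N)$ has non-zero intersection number with
$f_*h$. By Serre's theorem [Se1953] and the Pontryagin--Thom construction,
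{\sl a non-zero multiple of every homology class of a pair is represented by a
compact stably parallelizable manifold.} This gives a spin manifold $Z$ and a
map
$$(Z,\partial Z)\to(\mathcal N,\partial\mathcal N),\qquad
z\mapsto(p(z),\nu(z)),\qquad\mbox{with } Z\cdot f_*h\neq0 .$$

Let $Q$ consist of the triples $(z,x,\gamma)$, where $\gamma$ is a homotopy
class of paths from $p(z)$ to $f(x)$. Define
$$F(z,x,\gamma)=\Pi\big(B_{p(z)}(\gamma)-\nu(z)\big)\leqno(5)$$
if $p(z)\in U$, and $F=\infty$ otherwise. At a frontier point $p$ of $U$ we have
$r(p)\leq\dist(p,\partial P)=\dist(p,f(X))$, so (5) gives $\infty$ there. Hence
$F$ is continuous.

(a) The triples with $p(z)\in U$ and $|B_{p(z)}(\gamma)-\nu(z)|\leq\Lambda$ form
a closed set. It is compact, since $\gamma$ is then represented by a path of
bounded length, $P$ is complete and $f$ is proper. It has no points over
$\partial Z$, where either $p(z)\in\partial P$ or $|\nu(z)|=2\Lambda$.

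(b) Since $\nu\perp T_pP$, the translation $v\mapsto v-\nu$ multiplies spherical
lengths on $T_pP$ by $(1+|v|^2)/(1+|v|^2+|\nu|^2)\leq1$. So $d_XF$, which is
continuous, satisfies (b) strictly. We may therefore mollify $F$, keeping (a),
(b) and its compactly supported homotopy class.

(c) The number $\langle\omega_\beta,h\rangle$ is the degree of $F$ on the part
of $Q$ which lies over the product of $Z$ with a cycle representing $h$. To
compute it, deform $\theta$ linearly to $\pi s$; property (a) holds throughout.
After this deformation, $F=0$ exactly when $\nu(z)=0$, $p(z)=f(x)$ and $\gamma$
is trivial. Near such a point, $F$ is the difference between the points
$(f(x),0)$ and $(p(z),\nu(z))$ in a chart of $\mathcal N$, up to a positive
rescaling of the $T_pP$-component. So the degree equals
$\pm Z\cdot f_*h\neq0$. QED.

\head{4.B. Injectivity Radius Theorem} (Gromov). {\sl Let $f:X\to P$ be as above,
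with $\|\wedge^2df\|\leq\lambda$ for a positive continuous function $\lambda$ on
$X$. Let $h\in H_m(X,\partial_\infty X)$ satisfy $f_*h\otimes\Q\neq0$. Assume
one of $\bullet_1$, $\bullet_2$, $\bullet_3$. Then, for every metric $g^\rtimes$
on $X\times\mathbb T^N$ and every $0<R<\tilde R^\bullet$,
$$\inf_X\Big(Sc(g^\rtimes)-\lambda\frac{m(m-1)}{R^2}\Big)\leq
\frac{n+N-1}{n+N}\cdot\frac{4(n-m)\pi^2}{\tilde\square^\perp(h)^2}.$$
In particular, $[\star]$ holds if $\lambda$ is constant.}

\medskip
{\it Proof.} Otherwise, for some $\eps>0$,
$$Sc(g^\rtimes)\geq\sigma+E(h)+\eps,\qquad\mbox{where }
\sigma=\lambda\frac{m(m-1)}{R^2}+4\eps .$$
Take $Z,Q,F,C$ from 4.A, and choose $\ell$ with $\pi^2/\ell^2<\eps$. Let $A$ be
the closed $\ell$-neighbourhood of the projection of $C$ to $X$, and take
$\iota:Y\to O$ from 2.A.

The universal coverings of the components of $Y$ are spin. In the cases
$\bullet_1$ and $\bullet_2$, they immerse into $\tilde X$ with trivial normal
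bundle. In the case $\bullet_3$, they are oriented and of dimension at most $3$.

Let $Q_Y\to(Z\setminus\partial Z)\times Y$ be the covering induced from $Q$. Let
$F_Y$ and $C_Y$ be the pullbacks of $F$ and $C$. Give $Q_Y$ the weight $\Phi$ of
$Y$ and the metric $g_t=t^2g_Z+g_Y$, where $g_Z$ is any metric on $Z$.

{\it Suppose that $\iota$ is proper.} Then $C_Y$ is compact, and
$$\deg F_Y=\int_Y\iota^*\omega_\beta=\langle\omega_\beta,h\rangle\neq0 .$$
For large $t$, paths of length at most $\ell$ issuing from $C_Y$ stay over a
compact part of $Z\setminus\partial Z$ and over the compact set
$\iota^{-1}(A)$. So the $\ell$-neighbourhood of $C_Y$ is precompact. Using
frames adapted to the product, we find, uniformly on $Q_Y$,
$$\mathsf a(F_Y)\leq\lambda\frac{m(m-1)}{R^2}+O(t^{-1}),\qquad
S(g_t,\Phi)\geq\sigma-O(t^{-2}).$$
Thus $S(g_t,\Phi)-\mathsf a(F_Y)\geq2\eps>\pi^2/\ell^2$ for large $t$, contrary
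to 3.A.

{\it Suppose that $Y$ has cusps.} Since $\dim Z=L-7$, the $F$-image of the part
of $Q$ over the finite set $\Xi$ has measure zero. As $C$ is compact, some
closed round ball $B\subset S^L\setminus\{\infty\}$ is missed by $F$ over a
whole neighbourhood of $\Xi$. Let $T_s$, $s\geq0$, be a smooth radial
contraction of the complementary disc to the point $\infty$, such that $T_0=id$,
$T_s(\infty)=\infty$, and $T_s\equiv\infty$ for $s\geq1$. For small $\delta$,
replace $F_Y$ over $\supp y$ by $T_y\circ F_Y$.

The new map $F'$ equals $\infty$ outside the compact set $C_Y\cap\{y\leq1\}$.
For large $t$, the $\ell$-neighbourhood of this set is again precompact, since
$y\leq1+\delta\ell$ on it. If $\beta$ is supported inside $B$, then
$F'^*\beta=F_Y^*\beta$, so $\deg F'=\langle\omega_\beta,h\rangle\neq0$. Finally,
$|d_YF'|=O(\delta)$ over $\supp y$. So, for small $\delta$ and then large $t$,
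the above bound on $\mathsf a$ worsens by at most $\eps$, and we get the same
contradiction with 3.A. QED.

\medskip
\centerline{\sc Remarks and the Proof of the Example.}

\head{4.C. Low Dimensions.} If $m\leq1$, property (b) of 4.A is not used, and
any $r$ and $\theta$ will do. Thus $Sc_N^\rtimes(X)\leq E(h)$ in this case, even
if $\tilde R^\bullet=0$.

\head{4.D. Proof of 1.A.} Let $sect.curv(P)\leq\kappa$, and let
$inj.rad_p(\tilde P)\geq\pi/\sqrt\kappa$ on $U$. Take $r=\pi/\sqrt\kappa$ and
$\theta=\pi s$. By Rauch's comparison theorem $|dB_p|\leq\sqrt\kappa$, so
$\tilde R^\bullet\geq1/\sqrt\kappa$.

In 1.A, let $P=X$, let $f$ be the identity, and let $h$ be the class of the
$m$-dimensional factor. Large cubes in the covering $\R^k\to\mathbb T^k$ show
that $E(h)=0$. If $inj.rad(\tilde X)\geq\pi/\sqrt\kappa$, then $[\star]$ gives
$\min Sc(X)\leq m(m-1)\kappa$, contrary to the hypothesis. The Riemannian
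product of a round $S^m$ with a flat torus gives equality in $[\star]$.

\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[At1976] M. Atiyah, {\sl Elliptic operators, discrete groups and von Neumann
algebras}, Ast\'erisque 32--33 (1976), 43--72.

[Bi2026] Y. Bi, {\sl A note on the cube inequality}, arXiv:2610.28390.

[BW2026] S. Brendle, Y. Wang, {\sl A dimension descent scheme for the positive
mass theorem in arbitrary dimension}, arXiv:2604.08473.

[BZ2026] Y. Bi, J. Zhu, {\sl Positive scalar curvature obstructions via singular
dimension descent}, arXiv:2606.20528.

[Ce2020] S. Cecchini, {\sl A long neck principle for Riemannian spin manifolds
with positive scalar curvature}, arXiv:2002.07131.

[CL2020] O. Chodosh, C. Li, {\sl Generalized soap bubbles and the topology of
manifolds with positive scalar curvature}, arXiv:2008.11888.

[Fe1970] H. Federer, {\sl The singular sets of area minimizing rectifiable
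currents with codimension one and of area minimizing flat chains modulo two with
arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

[FS1980] D. Fischer-Colbrie, R. Schoen, {\sl The structure of complete stable
minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure
Appl. Math. 33 (1980), 199--211.

[G1963] L. Green, {\sl Auf Wiedersehensfl\"achen}, Ann. of Math. 78 (1963),
289--299.

[GL1983] M. Gromov, H. B. Lawson, {\sl Positive scalar curvature and the Dirac
operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983),
83--196.

[Gr1996] M. Gromov, {\sl Positive curvature, macroscopic dimension, spectral
gaps and higher signatures}, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

[Gr2021] M. Gromov, {\sl Four lectures on scalar curvature}, arXiv:1908.10612.

[Gr2022] M. Gromov, {\sl Scalar curvature, injectivity radius and immersions
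with small second fundamental forms}, arXiv:2203.14013.

[HSY2026] S. He, Y. Shi, H. Yu, {\sl Singularity removal rigidity theorems for
minimal hypersurfaces in manifolds with nonnegative scalar curvature},
arXiv:2602.23705.

[Li2010] M. Listing, {\sl Scalar curvature on compact symmetric spaces},
arXiv:1007.1832.

[Ll1998] M. Llarull, {\sl Sharp estimates and the Dirac operator}, Math. Ann.
310 (1998), 55--71.

[LM1989] H. B. Lawson, M.-L. Michelsohn, {\sl Spin Geometry}, Princeton
University Press, 1989.

[Ma2012] F. Maggi, {\sl Sets of Finite Perimeter and Geometric Variational
Problems}, Cambridge University Press, 2012.

[Mo2003] F. Morgan, {\sl Regularity of isoperimetric hypersurfaces in Riemannian
manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

[OAI2026] OpenAI, {\sl Positive scalar curvature and uniform codimension-two
width}, preprint, 2026, github.com/openai/math.

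[Se1953] J.-P. Serre, {\sl Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

[SWZ2021] G. Su, X. Wang, W. Zhang, {\sl Nonnegative scalar curvature and area
decreasing maps on complete foliated manifolds}, arXiv:2104.03472.

[SY1979] R. Schoen, S.-T. Yau, {\sl On the structure of manifolds with positive
scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

[SY2017] R. Schoen, S.-T. Yau, {\sl Positive scalar curvature and minimal
hypersurface singularities}, arXiv:1704.05490.

[WWX2026] J. Wang, J. Wang, Z. Xie, {\sl $L^\infty$-metrics on tori and Schoen's
conjecture}, arXiv:2606.21325.

[Zh2020] W. Zhang, {\sl Nonnegative scalar curvature and area decreasing maps},
arXiv:1912.03649.

\end{document}
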